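\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\w}{\mathsf w}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}

\title{Universality without rationality for maps on non-orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we count maps on an arbitrary non-orientable surface, when they carry a weak local interaction, a spin system at high temperature, or a large bound on the degrees of both their vertices and their faces. We prove that all these models obey the asymptotic formula found by Bender and Canfield in 1986 for unweighted maps, with the same constants. Only two numbers depend on the model, and neither of them depends on the surface.

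The proof rests on an analytic substitute for the rationality scheme of unweighted maps. We also show that no algebraic scheme exists: on the projective plane, the series of maps with bounded and weighted degrees satisfies no algebraic differential equation.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the enumeration of rooted maps on a closed surface $S$, and mainly with the case where $S$ is not orientable (definitions are gathered in Section~\ref{sec:def}). The \emph{Euler genus} of $S$ is $d=2-\chi(S)$. The basic asymptotic result is the following.

\begin{theorem}[Bender and Canfield \cite{BC86}]\label{thm:BC}
For each closed surface $S$ of Euler genus $d$, there is a constant $c_S>0$ such that the number of rooted maps on $S$ with $n$ edges is asymptotic to $c_S\,n^{5(d-2)/4}\,12^n$.
\end{theorem}

The constant $c_S$ is usually written $t_{d/2}$ if $S$ is orientable and $p_{d/2}$ otherwise. Behind this formula lies a \emph{rationality scheme}. If $S$ is orientable, the generating series is rational in the tree series $T=z+3T^2$ \cite{BC91}, and a similar statement holds when vertices and faces are counted separately \cite{BCR93}. If $S$ is not orientable, a square root has to be adjoined \cite{AG00}. Combinatorial explanations were given by Lepoutre \cite{Lep19}, by Albenque and Lepoutre \cite{AL20}, and by Do{\l}\k{e}ga and Lepoutre \cite{DL22}.

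Much of the interest of Theorem~\ref{thm:BC} comes from its expected universality. Gao \cite{Gao93} observed that the constants $c_S$ reappear in many families of maps, and the list has kept growing (see \cite{BGH26} for a recent addition). These results go through an exact solution of the family at hand, and such solutions are fragile. The degrees of faces can be controlled, and then the series satisfy differential equations coming from integrable hierarchies \cite{BCD22,Bon26}. Controlling the degrees of vertices at the same time is already a hard problem \cite{KSW96,BD24}.

\medskip
Our aim is to prove universality for a large class of models, without solving them. To describe this class, we view a map $\m$ as a bipartite quadrangulation $\q$. The black vertices, the white vertices and the squares of $\q$ are the vertices, the faces and the edges of $\m$. Two squares are adjacent if they are glued along a side. For a square $e$, the ball $B_r(e)$ consists of the squares at distance at most $r$ from $e$, with the gluings between them and with $e$ distinguished.

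A \emph{model of range $r$} is given by real numbers $(\omega^\bullet_k,\omega_k^\circ)_{k\ge1}$, a probability space of spins, and a real measurable function $f$ of a ball carrying a spin at each corner, invariant under isomorphisms. The weight of a map is
\[
w(\m)=\prod_{v\text{ vertex}}\omega^\bullet_{\deg v}\prod_{v\text{ face}}\omega^\circ_{\deg v}\;\cdot\;\mathbb E\prod_{e\text{ edge}}\bigl(1+f(B_r(e))\bigr),
\]
where the vertices of $\q$ receive independent spins. The model has \emph{strength at most $\varepsilon$} if
\[
|f|\le\varepsilon\qquad\text{and}\qquad|\omega_k^\bullet-1|,\ |\omega_k^\circ-1|\le\varepsilon e^{k/800}\quad\text{for all }k.
\]
We set $M_S(z)=\sum_\m w(\m)z^{|E(\m)|}$, the sum being over the rooted maps on $S$. Our main result is:

\begin{theorem}\label{thm:main}
For every $r\ge0$ there is $\varepsilon>0$ with the following property. For every model of range $r$ and strength at most $\varepsilon$, there are $z_c,\beta,\eta>0$ such that, for every closed surface $S$ of Euler genus $d\ge1$:
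\begin{enumerate}
\item $M_S$ is holomorphic in $\{|z|<z_c+\eta\}\setminus[z_c,\infty)$, and near $z_c$ it is a meromorphic function of $(z_c-z)^{1/4}$;
\item with $c_S$ as in Theorem~\ref{thm:BC},
\[
[z^n]M_S(z)=c_S\,(\beta n)^{5(d-2)/4}\,z_c^{-n}\,\bigl(1+O(n^{-1/4})\bigr).
\]
\end{enumerate}
\end{theorem}

The threshold $\varepsilon$ is the same for all surfaces. The orientable surfaces are included because we obtain the non-orientable ones by subtraction. Since $\omega_k^\bullet=\omega_k^\circ=0$ is allowed for large $k$, hard constraints are covered:

\begin{corollary}\label{cor:deg}
There is $\Delta_0$ such that, for every $\Delta\ge\Delta_0$, formula (2) holds for the number of rooted maps on $S$ whose vertices and faces all have degree at most $\Delta$. The same is true for any two sets of allowed degrees that contain $\{1,\dots,\Delta_0\}$.
\end{corollary}

Part (1) of Theorem~\ref{thm:main} is what remains of the rationality scheme. One could hope for an algebraic statement, or at least for a differential equation as in \cite{BCD22}. Our second result excludes this.

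\begin{theorem}\label{thm:trans}
Let $\Delta\ge4$. Consider the series of rooted maps on the projective plane with vertex and face degrees at most $\Delta$, with a weight $z$ per edge and indeterminate degree weights $\omega^\bullet_k,\omega_k^\circ$. It satisfies no non-trivial algebraic differential equation in $z$ whose coefficients are polynomial in $z$ and in the weights.
\end{theorem}

The proof of Theorem~\ref{thm:main} starts with a high-temperature expansion. It replaces the interaction by marked pieces of surface, of arbitrary topology, which are glued freely to the rest of the map. The resulting objects are \emph{stuffed maps} in the sense of Borot \cite{Bor14}, and our equations are a bipartite and non-orientable version of his. That a small term of this kind does not change the planar exponent was seen in a matrix model in \cite{DDSW90}. For unweighted planar maps, the distribution of local patterns is studied in \cite{DHW25}.

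Two difficulties have to be overcome. First, the expansion must converge beyond the critical point, in every genus, although a forbidden degree carries no small weight. We obtain this in Proposition~\ref{prop:peel} from a peeling exploration, in the form introduced by Budd \cite{Bud16}. Secondly, when the equations are inverted by contour integrals as in \cite{CE06}, non-orientable surfaces produce poles at a zero of the kernel, and this zero hits the branch point at criticality. Proposition~\ref{prop:order} controls this collision, and shows that the interaction enters its leading term through a single constant.

The method is analytic and perturbative. We do not compute $\Delta_0$, and we obtain no asymptotic result for small degree bounds.

\medskip
\textbf{Organization of the article:}
Section~\ref{sec:def} introduces gluings and rewrites the weight as a sum over clusters, which are counted in Section~\ref{sec:peel}. In Section~\ref{sec:eq} we derive equations for maps with boundaries and continue their solutions analytically. Section~\ref{sec:crit} studies the critical point and proves Theorem~\ref{thm:main}. Section~\ref{sec:trans}, which is independent of the others, proves Theorem~\ref{thm:trans}.

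\section{Definitions and first constructions}\label{sec:def}

\subsection{Maps and gluings}
A \emph{map} is a connected graph embedded in a closed surface so that all faces are discs, considered up to homeomorphism. It is \emph{rooted} by marking a flag. By Tutte's classical bijection, maps with $n$ edges on $S$ correspond to bipartite quadrangulations of $S$ with $n$ squares. The bijection preserves degrees and sends the $4n$ flags to the $4n$ sides of squares.

All our polygons have alternately black and white corners. Two sides can then be glued in exactly one way that respects the colours. A \emph{gluing} is a finite set of polygons with a partial matching of their sides. It is a compact surface, whose boundary components are called \emph{holes}. A hole with $2l$ sides has \emph{half-length} $l$. The Euler genus of a connected gluing is that of the closed surface obtained by capping its holes. A \emph{patch} $P$ is a connected gluing of squares, and $|P|$ is its number of squares. A patch rooted at a side has no non-trivial automorphism.

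\subsection{Clusters}
\begin{definition}
A \emph{cluster} is a pair $C=(P,A)$, where $P$ is a patch and $A$ is a non-empty set of interior vertices of $P$ that meets every square and every glued edge. We write $|C|=|P|$. An \emph{activity} is a real function $\phi$ on isomorphism classes of clusters. It is \emph{$K$-small} if
\[
|\phi(P,A)|\le e^{-K|A|+|P|/100}.
\]
\end{definition}

Let $A$ be a set of vertices of a quadrangulation $\q$. Keep the squares incident to $A$, and glue them only along the edges incident to $A$. The components of this gluing are clusters, which we call the clusters of $(\q,A)$.

\begin{lemma}\label{lem:expand}
For all $r$ and $K$ there is $\varepsilon>0$ such that every model of range $r$ and strength at most $\varepsilon$ can be written, with $\phi$ a $K$-small activity, as
\begin{equation}\label{eq:w}
w(\q)=\sum_{A\subset V(\q)}\ \prod_{C\text{ cluster of }(\q,A)}\phi(C).
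\end{equation}
\end{lemma}

\begin{proof}
Write $\omega=1+(\omega-1)$ and expand all the products in $w$. The terms are indexed by a set $A_1$ of vertices and a set $E$ of squares. Let $A$ be the union of $A_1$ and of the vertex sets of the balls $B_r(e)$, for $e\in E$. Each of these balls lies in one cluster of $(\q,A)$. Moreover, a ball whose vertices all belong to $A$ is the same in $\q$ and in its cluster, since all its sides are glued in the cluster. Distinct clusters involve independent spins. Hence \eqref{eq:w} holds, where $\phi(P,A)$ is the sum of the terms indexed by the pairs $(A_1,E)$ in $P$ that produce $A$.

A ball has at most $c=4^{r+2}$ vertices, so that $|A_1|+|E|\ge|A|/c$. The degrees of the vertices of $A_1$ add up to at most $4|P|$. If $200\varepsilon\le1$, we get
\[
|\phi(P,A)|\le e^{|P|/200}\,(200\varepsilon)^{|A|/c}\sum_{A_1\subset A}\sum_{E}200^{-|E|}\le\bigl(2(200\varepsilon)^{1/c}\bigr)^{|A|}e^{|P|/100}.\qedhere
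\]
\end{proof}

\textbf{From now on $\phi$ is a $K$-small activity, $K$ is a large enough absolute constant, and $w$ is given by \eqref{eq:w}.} We prove the conclusions of Theorem~\ref{thm:main} in this generality.

A \emph{block} is either a cluster, or a single square with no gluing, for which we set $\phi=1$. The marked vertices of a cluster are interior, so any way of matching all the free sides of a collection of blocks gives a pair $(\q,A)$ with exactly these clusters. Therefore $M_S$ counts the rooted closed gluings of blocks homeomorphic to $S$, with a weight $\phi(C)z^{|C|}$ per block and no further constraint.

\section{Enumeration of clusters via peeling}\label{sec:peel}

The series of planar quadrangulations with a rooted boundary of half-length $l$ takes, at $z=1/12$, the classical value
\[
\w_l=\frac{2^{l+1}(2l)!}{l!\,(l+2)!}\asymp 8^l\,(l+1)^{-5/2}.
\]
For $l\ge1$, these numbers satisfy Tutte's equation and a ratio bound:
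\begin{equation}\label{eq:crit}
\w_l=\frac{\w_{l+1}}{12}+\sum_{i+j=l-1}\w_i\w_j,\qquad\qquad\frac{\w_{l-1}}{\w_l}=\frac{l+2}{8l-4}>\frac18.
\end{equation}
For a patch or a cluster $P$ with holes of half-lengths $l_1,\dots,l_q$, set $\pi(P)=12^{-|P|}\prod_i\w_{l_i}$.

\begin{proposition}\label{prop:peel}
For each $h\ge0$ there is a constant $a_h$ such that, for $K\ge10$,
\[
\sum_C|\phi(C)|\,\pi(C)\,e^{|C|/20}\le a_h\,e^{-K},
\]
where the sum is over the clusters of Euler genus $h$ rooted at a side.
\end{proposition}

\begin{proof}
Consider the rooted clusters $(P,A)$ of Euler genus $h$ with $|P|=N$ and $|A|=a$. We explore such a cluster from its root square, numbering the corners as they appear. For each vertex of $A$, we mark the first of its corners to be numbered. At each step, take the first marked corner that lies at a boundary vertex $v$ of the explored patch. Choose, by a fixed rule, one of the two free sides at $v$, and reveal the side to which it is glued in $P$.

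When the exploration stops, each vertex of $A$ that has been met is interior in the explored patch. Since every glued edge of $P$ meets $A$ and $P$ is connected, all of $P$ has been revealed. The number of steps is between $N-1$ and $2N$. The cluster is determined by the set $I\subset\{1,\dots,4N\}$ of marked corners and by the outcomes of the steps.

Fix $I$ and the outcomes before some step, and let $l$ be the half-length of the hole of the chosen side. The step multiplies $\pi$ by one of the following factors:
\begin{itemize}
\item $\w_{l+1}/(12\w_l)$, if a new square appears;
\item $\w_i\w_j/\w_l$, if the hole is split into holes of half-lengths $i,j\ge0$ with $i+j=l-1$;
\item $\w_{l-1}/\w_l$, if the side is glued to its own hole with a twist, or $\w_{l+l'-1}/(\w_l\w_{l'})$, if it is glued to another hole, of half-length $l'$.
\end{itemize}
Steps of the last kind increase the Euler genus, so there are at most $h$ of them. Their factors add up to $O(N^6)$. By \eqref{eq:crit}, the factors of the first two kinds add up to $1$. One of these outcomes glues together the two free sides at $v$, and we call it \emph{closing}. Its factor exceeds $1/8$. It makes $v$ interior, so there are at most $a$ closing steps.

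We sum over $I$, over the number of steps, and over the times of the closing steps and of the steps of the last kind. This gives
\[
\sum\pi(P)\le p_h(N)\binom{4N}{a}\sum_{j\le a}\binom{2N}{j}\Bigl(\frac78\Bigr)^{N-a}\le p_h(N)\Bigl(\frac87\cdot10^4\Bigr)^{a}e^{6N/100}\Bigl(\frac78\Bigr)^N
\]
for some polynomial $p_h$. Here we used $\sum_{j\le a}\binom nj\le100^ae^{n/100}$. Now multiply by $e^{-Ka+N/100+N/20}$ and sum over $a,N\ge1$. The sum converges, because $\log(8/7)>0.13$ and $\frac87\,10^4e^{-10}<1$.
\end{proof}

\section{Generating series of maps with boundaries}\label{sec:eq}

\subsection{Tutte's equation}
Let $b\in\{0,1\}$ and $\alpha=1+b$. Let $W_d(k_1,\dots,k_m)$ be the series of closed connected gluings of Euler genus $d$, made of blocks and of $m$ labelled \emph{boundaries}. The $i$-th boundary is a $2k_i$-gon rooted at a side, and it has weight $1$. If $b=1$, all such gluings are counted. If $b=0$, we keep those that have an orientation in which every root side runs from black to white along its polygon, and all sums over blocks are restricted to orientable blocks. We set $W_0(0)=1$, and $W_d(k_1,\dots,k_m)=0$ in all other cases where some $k_i$ vanishes.

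For each rooted block $C$, fix an order and a rooting of its holes, compatible with the orientation if $b=0$. If the root is a free side, its hole comes first. Let $h$ be the Euler genus of $C$ and $l_1,\dots,l_q$ the half-lengths of its holes. For a list $J$ of half-lengths of boundaries, set
\begin{equation}\label{eq:F}
F^C_d(k_1,\dots,k_q;J)=\sum\ \prod_{i=1}^{q'}W_{d_i}\bigl((k_a)_{a\in B_i},J_i\bigr).
\end{equation}
The sum is over the set partitions $\{B_1,\dots,B_{q'}\}$ of the holes, the distributions $J_1,\dots,J_{q'}$ of the boundaries among the parts, and the $d_i\ge0$ such that $h+2(q-q')+\sum d_i=d$. It counts the ways to complete a piece of Euler genus $h$ with $q$ holes into a closed surface of Euler genus $d$.

Let $M_d^{(b)}$ be the sum of the series $M_S$ over the surfaces of Euler genus $d$, orientable if $b=0$ and arbitrary if $b=1$. By looking at the block that contains the root, we get
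\begin{equation}\label{eq:M}
M^{(b)}_d=\sum_{C\text{ block rooted at a side}}\phi(C)\,z^{|C|}\,F_d^C(l_1,\dots,l_q;\emptyset).
\end{equation}

Now consider the root side of the first boundary, which has half-length $k\ge1$. It may be glued to the same boundary, in $k$ ways without a twist and in $k-1$ ways with a twist. Otherwise it is glued to another boundary or to a block. Hence
\begin{multline}\label{eq:Tutte}
W_d(k,J)=\sum_{i+j=k-1}\Bigl(W_{d-2}(i,j,J)+\sum_{\substack{d_1+d_2=d\\J_1\sqcup J_2=J}}W_{d_1}(i,J_1)W_{d_2}(j,J_2)\Bigr)+b(k-1)W_{d-1}(k-1,J)\\
+\alpha\sum_{l\in J}l\,W_d(k+l-1,J\setminus l)+\sum_C\phi(C)z^{|C|}F_d^C(k+l_1-1,l_2,\dots,l_q;J),
\end{multline}
where $C$ runs over the blocks rooted at a free side. These equations determine the series, by induction on the power of $z$ and on the total length of the boundaries. We set
\[
G_{d,m}(x_1,\dots,x_m)=\sum_{k_1,\dots,k_m\ge0}W_d(k_1,\dots,k_m)\,x_1^{-k_1}\cdots x_m^{-k_m},\qquad G=G_{0,1}.
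\]
In \eqref{eq:F}, a factor of the form $W_0(k)$ is called a \emph{disc}.

\subsection{The disc}
Let $\mathbb D=\{|x|<8.06\}$, and let $\mathcal H$ be the Banach space of bounded holomorphic functions on $\mathbb D$. The radius is chosen between $8$ and $8e^{1/100}$. We write $[\cdot]_-$ and $[\cdot]_+$ for the negative and non-negative parts of a Laurent series in $x$. For $(d,m)=(0,1)$, Equation~\eqref{eq:Tutte} reads
\begin{equation}\label{eq:disc}
[UG]_-=G^2/x,\qquad U=1-zx-u,
\end{equation}
where
\begin{equation}\label{eq:u}
u(x)=\sum_C\phi(C)z^{|C|}x^{l_1-1}\prod_{i\ge2}W_0(l_i),
\end{equation}
and $C$ runs over the clusters of Euler genus $0$ rooted at a free side.

Let us first treat $z$, $u\in\mathcal H$ and a number $R$ with $|4R|<8.01$ as independent. Put
\begin{equation}\label{eq:onecut}
s(x)=\sqrt{1-4R/x},\qquad Q=[U/s]_+,\qquad G=\frac{xs}2\,[U/s]_-=\frac x2\,(U-Qs).
\end{equation}
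The functions $s$ and $G$ are holomorphic outside the segment $[0,4R]$, and $Q\in\mathcal H$. The series $x(U-2G/x)^2=(x-4R)Q^2$ has no negative part, which is \eqref{eq:disc}. With $T=zR$, the normalization $G(\infty)=1$ reads
\begin{equation}\label{eq:R}
R\,(1-3T)-\tfrac12[x^{-1}](u/s)=1.
\end{equation}
If $u=0$, then $R=1/(1-3T)$, $z=T-3T^2$ and $Q=1-2T-zx$, so that $T$ is the usual tree series. Let $\mathcal E$ be the image of $\{|z|\le1/12\}$ under this series. It is a compact subset of $\{|T|\le1/6\}$.

For $T$ close to $\mathcal E$ and $\|u\|$ small, Equation~\eqref{eq:R} defines $R$, and hence $z=T/R$ and $G$, as holomorphic functions of $(T,u)$. We claim that, on a fixed neighbourhood of $\mathcal E\times\{0\}$,
\begin{equation}\label{eq:bounds}
|z|\le e^{1/100}/12\qquad\text{and}\qquad\bigl|[x^{-l}]G\bigr|\le\w_l\,e^{l/100}\quad\text{for all }l\ge1.
\end{equation}
For large $l$ this follows from Cauchy's estimate on $|x|=8.02$. The finitely many other inequalities follow by continuity, because they hold on $\mathcal E\times\{0\}$ without the exponential factors.

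Since $\sum l_i\le2|C|$ and $8.06^l=O(\w_le^{l/100})$, Proposition~\ref{prop:peel} has the following consequence, which we use for every sum over clusters below.

\begin{lemma}\label{lem:conv}
Assume \eqref{eq:bounds}. Consider a sum over the rooted clusters of a fixed Euler genus, with weights $\phi(C)z^{|C|}$ times a polynomial in $|C|$. Suppose that a bounded number of holes contribute a factor $O(8.06^{l_i})$, and that the others contribute $[x^{-l_i}]G$. Then the sum converges normally and is $O(e^{-K})$.
\end{lemma}

In particular, the right-hand side of \eqref{eq:u} is a holomorphic function of $u$, of norm $O(e^{-K})$ on a fixed ball of $\mathcal H$. By Cauchy's estimates, it is a contraction of a smaller ball when $K$ is large. Its fixed point $u=O(e^{-K})$ is holomorphic in $T$, on a fixed neighbourhood $\mathcal D$ of $\mathcal E$. From now on $u$, $R$, $z$, $Q$ and $G$ are functions of $T\in\mathcal D$. They are $O(e^{-K})$-close to their values for $\phi=0$. Near $T=0$ the function $G$ solves \eqref{eq:Tutte}, so it is the series $G_{0,1}$.

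For $T$ in a small fixed neighbourhood $\mathcal V$ of $1/6$, Rouch\'e's theorem gives
\[
Q(x)=(x_0-x)\,\widetilde Q(x),
\]
with $x_0$ close to $8$ and $\widetilde Q$ close to $1/12$ on $\mathbb D$. We set $\sigma^2=1-4R/x_0$. For $\phi=0$, this is $(1-6T)/(1-2T)$. Hence $\sigma^2$ is a coordinate on $\mathcal V$, and it vanishes at a single point $T_c$, which is real. Let $z_c$ and $x_c$ be the values of $z$ and $x_0=4R$ at $T_c$.

\begin{lemma}\label{lem:fold}
There is $\eta>0$ such that the inverse function $T(z)$ is holomorphic on the slit disc $\Omega=\{|z|<z_c+\eta\}\setminus[z_c,\infty)$, and $Q$ has no zero on $[0,4R]$ for $z\in\Omega$. Near $z_c$, the square root $\sigma$ with positive real part is a holomorphic function of $(z_c-z)^{1/4}$, and $\sigma^4\sim\nu\,(1-z/z_c)$ with $\nu>0$.
\end{lemma}

\begin{proof}
We first show that $z'(T_c)=0$. In \eqref{eq:onecut}, with $z$ and $u$ fixed, we have
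\[
\partial_Rs=-\frac2{xs},\qquad\partial_RQ=2\,\frac{Q(x)-Q(4R)}{x-4R},\qquad\text{and so}\qquad\partial_RG=\frac{Q(4R)}{s}.
\]
This vanishes at $T_c$, so $R'$ disappears when we differentiate our equations at that point. The bounds \eqref{eq:bounds} also hold for all $(z,R,u)$ near $(1/12,2,0)$. Thus \eqref{eq:u} gives $\|u'\|=O(e^{-K})|z'|$, while $G(\infty)=1$ gives $3R^2z'=O(\|u'\|)$. Hence $z'=0$.

It follows that $(z_c-z(T))/(T_c-T)^2$ is holomorphic, and close to $3$, near $\mathcal E$. So $z=z_c-\psi(T)^2$, with $\psi$ close to the affine function $\sqrt3\,(1/6-T)$. For $K$ large and $\eta$ small, $T(z)=\psi^{-1}(\sqrt{z_c-z})$ is then holomorphic on $\Omega$, with values close to $\mathcal E$.

If $T(z)\in\mathcal V$, then $\sigma^2$ is $\sqrt{z_c-z}$ times a factor close to a positive constant. So $\sigma^2\notin(-\infty,0]$, which means that $x_0\notin[0,4R]$. This also gives the last assertion. Finally, for $\phi=0$ and $y\in[0,1]$, we have $Q(4Ry)=1-(2+4y)T$. This does not vanish on $\mathcal E\setminus\mathcal V$, which settles the case $T(z)\notin\mathcal V$ by compactness.
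\end{proof}

\subsection{The other topologies}
Let $(d,m)\ne(0,1)$, and write $x=x_1$ and $\mathbf x=(x_2,\dots,x_m)$. In the last sum of \eqref{eq:Tutte}, call a term \emph{linear} if $h=0$, $q'=q$, and all the factors of \eqref{eq:F} but one are discs. The linear terms coming from clusters contribute $[uG_{d,m}+G\cdot\cO G_{d,m}]_-$, where $\cO$ acts on the first variable by
\[
\cO\Gamma(x)=\sum_C\phi(C)z^{|C|}x^{l_1-1}\sum_{i\ge2}\bigl([y^{-l_i}]\Gamma(y)\bigr)\prod_{j\ne1,i}W_0(l_j),
\]
with $C$ as in \eqref{eq:u}. The non-linear terms contribute $[\mathcal R]_-$. Here $\mathcal R$ is a sum over clusters of $\phi(C)z^{|C|}x^{l_1-1}$ times products of series $G_{d',m'}$. In these products the first hole carries the variable $x$, and the coefficient of $y_i^{-l_i}$ is extracted for each other hole. Every factor has $d'+m'<d+m$, and at most $d+m$ holes belong to factors that are not discs. Since $U-2G/x=Qs$, Equation~\eqref{eq:Tutte} becomes
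\begin{equation}\label{eq:lin}
[Qs\,G_{d,m}]_-=[\cS+G\cdot\cO G_{d,m}]_-,
\end{equation}
where
\begin{multline}\label{eq:S}
\cS=\frac1x\Bigl(G_{d-2,m+1}(x,x,\mathbf x)+\sideset{}{'}\sum G_{d_1,m_1}(x,\mathbf x')\,G_{d_2,m_2}(x,\mathbf x'')\Bigr)-b\,\partial_xG_{d-1,m}(x,\mathbf x)\\
+\alpha\sum_{i\ge2}x_i\,\partial_{x_i}\frac{G_{d,m-1}(x,\mathbf x\setminus x_i)-G_{d,m-1}(\mathbf x)}{x-x_i}+\mathcal R.
\end{multline}
The primed sum is over $d_1+d_2=d$ and $\mathbf x'\sqcup\mathbf x''=\mathbf x$, with neither factor equal to $G$.

Let $\Psi$ be holomorphic in a neighbourhood of $[0,4R]$, the segment itself being removed. Set
\[
\cP\Psi(x)=\oint\frac{\Psi(y)}{x-y}\,\frac{dy}{2\pi i},
\]
on a contour that closely surrounds the segment and leaves $x$ outside. Then $\Psi-\cP\Psi$ extends holomorphically across the segment. Hence, if $\Psi$ is holomorphic on $\mathbb D\setminus[0,4R]$ and $Q$ has no zero on the segment, the function $\Gamma=s^{-1}\cP(\Psi/Q)$ solves $[Qs\Gamma]_-=[\Psi]_-$. For $\Psi=Gg$ with $g\in\mathcal H$, Equation~\eqref{eq:onecut} shows that this solution is
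\[
\cB g=-\frac{[xsg]_-}{2s}=-\frac{xg}2+\frac{[xsg]_+}{2s}.
\]
The function $Q$ has disappeared. So $\cB$ is uniformly bounded for $T\in\mathcal D$, from $\mathcal H$ to the continuous functions on $|x|=8.04$. By Lemma~\ref{lem:conv}, $\cO$ has norm $O(e^{-K})$ in the opposite direction. For $K$ large, the operator
\[
\mathcal N=1+\cB\,(1-\cO\cB)^{-1}\cO
\]
is therefore holomorphic in $T\in\mathcal D$, including at $T_c$. This condition on $K$ does not involve $(d,m)$.

\begin{proposition}\label{prop:solve}
Each $G_{d,m}$ extends holomorphically to $z\in\Omega$ and $x_1,\dots,x_m\notin[0,4R]$. For $(d,m)\ne(0,1)$,
\begin{equation}\label{eq:solve}
G_{d,m}=\mathcal NG^\flat,\qquad\text{where }G^\flat=s^{-1}\cP(\cS/Q).
\end{equation}
The series $M_d^{(b)}$ are holomorphic on $\Omega$.
\end{proposition}

\begin{proof}
We use induction on $d+m$. By Lemma~\ref{lem:conv}, $\cS$ is holomorphic for $x\in\mathbb D\setminus[0,4R]$. By Lemma~\ref{lem:fold}, the function $\mathcal NG^\flat$ is well defined and holomorphic on the stated domain. It solves \eqref{eq:lin}, and it vanishes when one of the $x_i$ is infinite. Its expansion at $z=0$ thus satisfies \eqref{eq:Tutte}, and is equal to $G_{d,m}$. The last claim follows from \eqref{eq:M} and Lemma~\ref{lem:conv}.
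\end{proof}

\section{The critical point: proof of Theorem~\ref{thm:main}}\label{sec:crit}

\subsection{Orders and principal parts}
Fix a small $\delta>0$, and let $|\sigma|<\delta$. A variable $x_i$ is \emph{far} if $|x_i|>8.02$. It is \emph{near} if $x_i=4R/(1-s_i^2)$ with $|s_i|<\delta$. When $s_i$ has positive real part, $s_i=s(x_i)$. Note that $x_0$ is the near point with coordinate $\sigma$.

\begin{definition}
Declare each variable to be near or far. A function has \emph{order $p$} if it continues to a quotient $H/L$, where:
\begin{itemize}
\item $L$ is a product of linear forms among $\sigma$, $s_i$, $s_i+\sigma$ and $s_i+s_j$;
\item $H$ is holomorphic in $\sigma$, in the near coordinates $s_i$ and in the far variables, and it vanishes to order at least $\deg L-p$ along $\{\sigma=0,\ s_i=0\text{ for all near }i\}$.
\end{itemize}
Its \emph{principal part} is the limit, as $t\to0$, of $t^p$ times its value at $(t\sigma,ts_i)$.
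\end{definition}

An order is thus an upper bound, and a principal part may vanish. Orders add under products. They are preserved by the substitutions $s_i=s_j$ and $s_i=\sigma$. They are also preserved by continuous linear operations on the far variables that depend holomorphically on $\sigma$, such as the sums of Lemma~\ref{lem:conv}. For near variables,
\begin{equation}\label{eq:near}
\partial_x=\frac{(1-s^2)^2}{8Rs}\,\partial_s\qquad\text{and}\qquad x-x'=\frac{4R\,(s-s')(s+s')}{(1-s^2)(1-s'^2)}.
\end{equation}
So a derivative in a near variable adds $2$ to the order. The same holds for a divided difference between two near points, one of which may be $x_0$, because $s-s'$ divides its numerator.

We set $\lambda=1/(x_c^2\,\widetilde Q(x_c))$, evaluated at $T_c$. This is a positive number. A quantity is \emph{universal} if it does not depend on $\phi$; it may depend on $b$.

\begin{proposition}\label{prop:order}
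Let $e(d,m,j)=5d+4(m-1)+3j$.
\begin{enumerate}
\item With $j$ near variables, $G_{d,m}$ has order $\max(0,e(d,m,j)-6)$.
\item If $(d,m)\ne(0,1)$ and all the variables are near, its principal part is $\lambda^{d+m-2}\Gamma_{d,m}$, with $\Gamma_{d,m}$ universal.
\item Let $\mu$ be the value at $T_c$ of $\mathcal N\bigl(\frac{x_0}{s(x)(x-x_0)}\bigr)$. There are universal constants $\kappa_d$ such that, for $x$ far and $d\ge2$,
\[
G_{d,1}(x)=\sigma^{6-5d}\bigl(\kappa_d\,\lambda^{d-1}\mu(x)+O(\sigma)\bigr).
\]
For $d=1$, the same formula holds for the part of $G_{1,1}(x)$ that is odd in $\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:onecut}, $G$ has order $0$. For the other series we use \eqref{eq:solve}, with the following observation. Suppose that $G^\flat$ has order $p$ for $x$ far. Then, by the formula for $\cB$, the correction $\mathcal NG^\flat-G^\flat$ has order $p$ for $x$ far and order $p+1$ for $x$ near.

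\smallskip
\emph{The two initial cases.} We insert $G=\frac x2(U-Qs)$ in \eqref{eq:S}, and use that $\cP$ annihilates the functions that are holomorphic across the segment. For $(d,m)=(0,2)$ we have $\mathcal R=0$, and we find
\[
G^\flat=-\frac{\alpha}{2s(x_1)}\;x_2\,\partial_{x_2}\frac{x_1s(x_1)-x_2s(x_2)}{x_1-x_2}.
\]
With $0$, $1$ or $2$ near variables, this has order $0$, $1$ or $4$. For $(d,m)=(1,1)$, the term $\mathcal R$ is $G$ times an element of $\mathcal H$. Using $(xQs)'/Q=(xs)'+xs/(x-x_0)+xs\,\widetilde Q'/\widetilde Q$, we find
\[
G^\flat=\frac b{2s}\Bigl((xs)'+\frac{xs-x_0\sigma}{x-x_0}-2\Bigr)+\frac{[xsg]_-}{s},
\]
with $g$ holomorphic in $x\in\mathbb D$ and in $T$. This has order $2$ for $x$ near. For $x$ far it has order $0$, and its odd part in $\sigma$ is $-\frac b2\sigma x_0/(s(x-x_0))$. Since $\mathcal N$ depends only on $\sigma^2$, the proposition holds in these two cases, with
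\[
\Gamma_{0,2}=\frac{\alpha}{4s_1s_2(s_1+s_2)^2},\qquad\Gamma_{1,1}=\frac b{4s^2}+\frac b{2s(s+\sigma)},\qquad\kappa_1=-\frac b2.
\]

\smallskip
\emph{The order of $\cS$.} Now let $d+m\ge3$, and argue by induction on $d+m$. Suppose that $j$ variables of $\mathbf x$ are near, and set $p=e(d,m,j)-6$. Then $p\ge2$.

We claim that $\mathcal R$ has order $p-1$, whether $x$ is near or far. In one of its products, let $e_i$ be the value of $e$ for the $i$-th factor. This factor has order $\max(0,e_i-6)$, and $e_i\ge4$ unless it is a disc. The constraint in \eqref{eq:F} gives
\begin{equation}\label{eq:count}
\sum_ie_i\le p+9-5h-6(q-q').
\end{equation}
If no $e_i$ exceeds $6$, the product has order $0$. If at least two do, it has order $p-3$. Suppose that exactly one does. As the term is not linear, either $h\ge1$, or $q'<q$, or another factor is not a disc. In each case \eqref{eq:count} gives $e_i-6\le p-1$. Up to discs, only finitely many products of series occur. So there is a common denominator, and Lemma~\ref{lem:conv} proves the claim.

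For the other terms of \eqref{eq:S}, the induction hypothesis gives the following orders, where a negative entry stands for $0$:
\[
\begin{array}{l|c|c}
&x\text{ near}&x\text{ far}\\\hline
G_{d-2,m+1}(x,x,\mathbf x)&p&p-6\\
G_{d_1,m_1}G_{d_2,m_2}&p&p-4\\
\partial_xG_{d-1,m}&p&p-5\\
\text{the term of index }i\text{, with }x_i\text{ near}&p&p-2\\
\text{the term of index }i\text{, with }x_i\text{ far}&p-1&p-4
\end{array}
\]
Thus $\cS$ has order $p$ for $x$ near, and order $p-1$ for $x$ far in $\mathbb D$. If all the variables are near, \eqref{eq:near} shows that its principal part is $\lambda^{d+m-3}\Sigma_{d,m}(s)/x_c$, where
\[
\Sigma_{d,m}(s)=\Gamma_{d-2,m+1}(s,s)+\sideset{}{'}\sum\Gamma_{d_1,m_1}(s)\Gamma_{d_2,m_2}(s)-\frac{b}{2s}\partial_s\Gamma_{d-1,m}(s)+\sum_{i\ge2}\frac{\alpha}{2s_i}\partial_{s_i}\frac{\Gamma_{d,m-1}(s)-\Gamma_{d,m-1}(s_i)}{s^2-s_i^2}.
\]
We have omitted the other variables. This function is universal.

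\smallskip
\emph{The order of $G_{d,m}$.} In the definition of $G^\flat$, move the contour out to a circle $|y|=\rho$, with $8.02<\rho<8.06$. It crosses the pole $x_0$, and also the pole $x$ if $|x|<\rho$. We obtain
\begin{equation}\label{eq:res}
s(x)\,G^\flat(x)=\frac{1}{x-x_0}\Bigl(\frac{\cS(x_0)}{\widetilde Q(x_0)}-\mathbf 1_{|x|<\rho}\,\frac{\cS(x)}{\widetilde Q(x)}\Bigr)+\oint_{|y|=\rho}\frac{\cS(y)}{Q(y)\,(x-y)}\,\frac{dy}{2\pi i}.
\end{equation}
The integral has order $p-1$. For $x$ far we choose $\rho<|x|$, and we see that $G^\flat$ has order $p$. For $x$ near, the first term is a divided difference, so that $G^\flat$ has order $p+3=e(d,m,j+1)-6$. With the observation made at the start, this proves (1). It also shows that, for $x$ near, only the divided difference contributes to the principal part. This proves (2), with
\[
\Gamma_{d,m}(s)=\frac{\Sigma_{d,m}(\sigma)-\Sigma_{d,m}(s)}{s\,(s^2-\sigma^2)}.
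\]
Finally, for $m=1$, homogeneity gives $\Sigma_{d,1}(\sigma)=\kappa_d\,\sigma^{6-5d}$ with $\kappa_d$ universal. Equation~\eqref{eq:res} for $x$ far then gives (3).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We have $M_S=M_d^{(0)}$ if $S$ is orientable, and $M_S=M_d^{(1)}-M_d^{(0)}$ otherwise. By \eqref{eq:M}, Lemma~\ref{lem:conv} and Proposition~\ref{prop:order}, $M_d^{(b)}$ is meromorphic in $\sigma$ near $0$. With Lemma~\ref{lem:fold} and Proposition~\ref{prop:solve}, this proves (1).

The linear terms of \eqref{eq:M} add up to $\mathcal L(G_{d,1})$, where $\mathcal L$ is a continuous linear form on the functions of a far variable. It is holomorphic in $T$, and it depends neither on $d$ nor on $b$. For $d=1$, the other terms are holomorphic in $T$. For $d\ge2$, they satisfy $\sum e_i=5d-5h-6(q-q')$, and the argument following \eqref{eq:count} shows that they have order $5d-7$. Let $\Lambda$ be the value of $\mathcal L(\mu)$ at $T_c$. Then
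\begin{equation}\label{eq:sing}
M_d^{(b)}=\sigma^{6-5d}\bigl(\kappa_d\,\lambda^{d-1}\Lambda+O(\sigma)\bigr),
\end{equation}
up to an additive constant if $d=1$. By the transfer theorem \cite[Chapter VI]{FS09}, there are universal constants $\kappa_S$ such that
\[
[z^n]M_S=\Bigl(\kappa_S\,\Lambda\,\lambda^{d-1}\nu^{(6-5d)/4}+O(n^{-1/4})\Bigr)\,n^{5(d-2)/4}\,z_c^{-n}.
\]
Let $\Lambda_0,\lambda_0,\nu_0$ be the values for $\phi=0$. In that case the leading constant is $c_S$, by Theorem~\ref{thm:BC}. In particular $\Lambda_0\ne0$. In general, the leading constant is therefore
\[
a\,c_S\,\beta^{5(d-2)/4},\qquad\text{with}\quad\beta=\Bigl(\frac\lambda{\lambda_0}\Bigr)^{4/5}\frac{\nu_0}\nu\quad\text{and}\quad a=\frac{\Lambda\,\lambda\,\nu_0}{\Lambda_0\,\lambda_0\,\nu}.
\]

It remains to prove that $a=1$. Replace $\phi$ by $\theta\phi$, with $\theta\in[0,1]$. Our estimates hold uniformly for complex $|\theta|<2$, once $K$ is increased by $1$. So $z_c$ and the local expansions above depend analytically on $\theta$. A configuration with $n$ squares has $4n$ sides. By moving the root to a side of a marked cluster, we get
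\[
\partial_\theta M_2^{(0)}=z\,\partial_zY,\qquad Y=\sum_{C\text{ cluster rooted at a side}}\frac{\phi(C)}{|C|}\,z^{|C|}\,F_2^C(l_1,\dots,l_q;\emptyset),
\]
where $F_2^C$ is computed with $b=0$ and with the activity $\theta\phi$. Like $M_2^{(0)}$, the function $Y$ is meromorphic in $\zeta=(z_c-z)^{1/4}$. Hence $\partial_zY$ has no term in $\zeta^{-4}$. Now write $M_2^{(0)}/z=\sum_{k\ge-4}m_k(\theta)\zeta^k$. At fixed $z$ we have $\partial_\theta\zeta^k=\frac k4(\partial_\theta z_c)\zeta^{k-4}$, which is never a non-zero multiple of $\zeta^{-4}$. So the coefficient of $\zeta^{-4}$ in $\partial_\theta M_2^{(0)}/z$ is $m_{-4}'(\theta)$, and it vanishes. But $m_{-4}=a\,c_S$, where $S$ is the torus. Thus $a$ does not depend on $\theta$, and it equals $1$ for $\theta=0$. This proves (2), and Lemma~\ref{lem:expand} completes the proof. \qed

\medskip
Corollary~\ref{cor:deg} is the case $r=0$, $f=0$ and $\omega_k^\bullet,\omega_k^\circ\in\{0,1\}$, with $\Delta_0\ge800\log(1/\varepsilon)$.

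\begin{remark}
The formulas can be checked against known values. For $\phi=0$ one finds $\Lambda_0=8$, $\lambda_0=3/16$ and $\nu_0=9/4$. Moreover $\kappa_1=-b/2$ and $\kappa_2=(\alpha+11b^2)/16$. Then \eqref{eq:sing} gives $c_S=-2\sqrt6/\Gamma(-1/4)$ for the projective plane, $1/24$ for the torus and $1/2$ for the Klein bottle. These are the classical constants. In each of our models, the Klein bottle thus carries asymptotically twelve times the weight of the torus.
\end{remark}

\section{The projective plane: proof of Theorem~\ref{thm:trans}}\label{sec:trans}

Suppose that the series of Theorem~\ref{thm:trans} satisfies an algebraic differential equation. We may specialize one weight $\omega$ to a constant $c$, after dividing the equation by the largest possible power of $\omega-c$, and the equation remains non-trivial. In this way we set $\omega^\bullet_2=\omega_4^\bullet=\omega_4^\circ=1$, and all the other weights to $0$. It is enough to show that the resulting series is not differentially algebraic.

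\subsection{Flat maps}
Let $\tau(n)$ be the number of divisors of $n$, with $\tau(n)=0$ if $n$ is not an integer.

\begin{lemma}
On the projective plane, there are $n\,(\tau(n)+\tau(n/2))$ rooted maps with $n$ faces, all of degree $4$, whose vertices have degree $2$ or $4$.
\end{lemma}

\begin{proof}
By Euler's formula, exactly two vertices have degree $2$. The three involutions on the flags satisfy the Coxeter relations of the symmetry group of the square grid $\mathbb Z^2$. So the map is the quotient of the grid by the stabilizer of its root. Our rooted maps thus correspond bijectively to the subgroups whose quotient is a projective plane with two cone points of order $2$, both located at vertices. These are the subgroups of crystallographic type $pgg$ whose centres of rotation lie in $\mathbb Z^2$.

The centres of such a group form a coset $c+\mathbb Zv_1+\mathbb Zv_2$, with $v_1\perp v_2$. This coset determines the group, which is generated by the half-turn about $c$ and by the glide reflection
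\[
c+y_1v_1+y_2v_2\longmapsto c+(y_1+1)v_1+(1-y_2)v_2.
\]
For $c,v_1,v_2\in\mathbb Z^2$, the group preserves the grid exactly when the $v_i$ are parallel to the axes or to the diagonals. The quotient has $n=|v_1||v_2|$ faces. The lattice is therefore spanned either by $(i,0)$ and $(0,j)$ with $ij=n$, or by $(i,i)$ and $(j,-j)$ with $2ij=n$. In both cases it has $n$ cosets in $\mathbb Z^2$.
\end{proof}

These maps have $2n$ edges. Differential algebraicity is preserved by integration and by an exponential change of variable. With $\mathrm e(y)=e^{2\pi iy}$, Theorem~\ref{thm:trans} thus follows from the next statement.

\begin{proposition}\label{prop:div}
The function $\Phi(y)=\sum_{n\ge1}(\tau(n)+\tau(n/2))\,\mathrm e(ny)$, defined for $\operatorname{Im}y>0$, is not differentially algebraic.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:div}}
We use the following result of Estermann \cite{Est30}. Let $\gcd(a,c)=1$ and $a\bar a\equiv1\pmod c$. The series $D(t,a/c)=\sum\tau(n)\,\mathrm e(na/c)\,n^{-t}$ continues meromorphically to $\mathbb C$, with polynomial growth in vertical strips. Its only pole is at $t=1$, with polar part $c^{-1}\bigl((t-1)^{-2}+2(\gamma-\log c)(t-1)^{-1}\bigr)$, where $\gamma$ is Euler's constant. Moreover,
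\[
D(t,a/c)=2(2\pi)^{2t-2}c^{1-2t}\,\Gamma(1-t)^2\bigl(D(1-t,\bar a/c)-\cos(\pi t)\,D(1-t,-\bar a/c)\bigr).
\]
By Mellin inversion we obtain, as $X\to0^+$, an asymptotic expansion that may be differentiated term by term:
\begin{equation}\label{eq:Est}
\frac1c\sum_{n\ge1}\tau(n)\,\mathrm e\Bigl(\frac{na}c\Bigr)e^{-nX/c^2}\sim\frac{\gamma-\log X}{X}+\frac{D(0,a/c)}c+\sum_{k\ge1}\frac{2\,k!\,(-X)^k}{(2\pi)^{2k+2}}\sum_{n\ne0}\frac{\tau(|n|)}{n^{k+1}}\,\mathrm e\Bigl(\frac{n\bar a}c\Bigr).
\end{equation}

Suppose that $\Phi$ is differentially algebraic, and consider
\[
g=\partial_X^2\Bigl(X\,\partial_X\bigl(X\cdot t_3\,\Phi(t_1+t_2X)\bigr)\Bigr)
\]
as a function of $(t_1,t_2,t_3,X)$. All its derivatives in $X$ lie in one field of finite transcendence degree over $\mathbb C$. So $g,\partial_Xg,\dots,\partial_X^{N-1}g$ satisfy, for some $N$, a non-trivial polynomial relation with constant coefficients, which is valid for all $t_1,t_2,t_3$.

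Take $t_1=a/c$, $t_2=i/(2\pi c^2)$ and $t_3=1/c$, with $c$ odd, and set $\xi=\overline{2a}/c$. We apply \eqref{eq:Est} to $(a,X)$ and to $(2a,2X)$. The differential operator annihilates $X^{-1}\log X$, $X^{-1}$ and $1$, and it sends $X^k$ to $k(k+1)^2X^{k-1}$. It follows that, for $k\ge1$, the limit of $\partial_X^{k-1}g$ at $X=0$ is a non-zero constant, depending only on $k$, times
\[
E_k(\xi)=\sum_{n\ne0}\frac{\tau(|n|)+2\tau(|n|/2)}{n^{k+1}}\,\mathrm e(n\xi).
\]
The functions $E_k$ are continuous, and the numbers $\xi$ are dense modulo $1$. So $E_1,\dots,E_N$ satisfy a non-trivial polynomial relation on the whole real line.

Among the non-zero polynomials that vanish at $(E_1,\dots,E_N)$ on some open interval, take one of least degree. Let $j$ be the least index of a variable that occurs in it. By minimality, its partial derivative in this variable is non-zero at some point of the interval. By the implicit function theorem, $E_j$ is an analytic function of $E_{j+1},\dots,E_N$ on a smaller interval. Since $E_{k+1}'=2\pi iE_k$, if $E_j$ is of class $C^\ell$ there, then it is of class $C^{\ell+1}$. Hence $E_j$ is smooth on this interval, and so is $E_1$.

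The Abel means of the Fourier series of the distribution $E_1''$ must then stay bounded at each point of the interval. Up to a constant factor, these means are
\[
\operatorname{Re}\sum_{n\ge1}\bigl(\tau(n)+2\tau(n/2)\bigr)\,\mathrm e(n\xi)\,e^{-nX}.
\]
By the first term of \eqref{eq:Est}, they tend to $+\infty$ as $X\to0^+$, at every rational $\xi$ with odd denominator. This contradiction proves Proposition~\ref{prop:div}, and hence Theorem~\ref{thm:trans}. \qed

\end{document}
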